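\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{On the local time of singularly tilted planar Brownian motion:\\ a short proof through Brownian loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

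\begin{abstract}
Clark and Mian proved that planar Brownian motion tilted through a point potential has a local time at the origin, that this local time determines the Radon-Nikodym derivative between two values of the coupling parameter, and that its inverse is a Volterra jump process. We give a short, self-contained proof of these statements. The path is built from a Brownian bridge, a Poisson string of Brownian loops, and a free Brownian motion, and the local time is the label of the current loop. The argument uses no stochastic calculus and no asymptotics of the Volterra function. It also recovers the downcrossing approximations of the local time and the size of the zero set.
\end{abstract}

\section{Introduction}

The planar Schr\"odinger operator with an attractive potential concentrated at the origin has a family of self-adjoint realizations $-\frac12\Delta^{\lambda}$, indexed so that $-\lambda<0$ is the ground state energy; see~\cite[Ch.\ I.5]{AGHH}. Its heat kernel $f^{\lambda}_t(x,y)$ is explicit~\cite{ABD}, and it governs the second moments of the two-dimensional stochastic heat equation~\cite{BC} and of the critical stochastic heat flow~\cite{CSZ2}. By normalizing this kernel over a time interval $[0,T]$, Clark and Mian~\cite{CM} obtained the law $\bP^{T,\lambda}_x$ of a planar diffusion that reaches the origin with positive probability. They later related this law to the polymer measures of the stochastic heat flow~\cite{CM2}.

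The main result of~\cite{CM} describes the local time $\bL$ of this diffusion at the origin, and it has three parts. The time spent within distance $\eps$ of the origin, divided by $2\eps^2\log^2\frac1\eps$, converges to $\bL$. Changing $\lambda$ to $\lambda'$ reweights the law by $(\lambda'/\lambda)^{\bL_T}$. Finally, the inverse of $\bL$ is a Markov jump process with explicit rates. The proof in~\cite{CM} first solves a stochastic differential equation with singular drift and extracts $\bL$ from a Doob-Meyer decomposition. It then reaches the occupation time through two successive downcrossing approximations, with the help of detailed estimates for special functions. Mian~\cite{Mian} has since adapted the martingale construction of the diffusion to other Doob transforms of $f^\lambda_t$.

In this article we begin instead with a path whose local time is visible from the start. We attach labels $u>0$ to a Poisson collection of Brownian loops at the origin and form the concatenation
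\begin{equation}\label{Informal}
(\text{bridge from $x$ to $0$})\,\oplus\,(\text{loops with labels } u\le V)\,\oplus\,(\text{Brownian motion}).
\end{equation}
The cutoff $V$ is sampled from Lebesgue measure, and the configuration receives a weight in which $\lambda$ appears only through the factor $\lambda^V$. One application of the Mecke formula shows that these paths, together with the Brownian paths that miss the origin, make up $\bP^{T,\lambda}_x$. The convergence of the occupation time is then a law of large numbers for a Poisson sum, and its limit at time $T$ is $V$. The Radon-Nikodym derivative can be read from the weight, and the inverse local time is a reweighted gamma process.

The ingredients of~\eqref{Informal} come from earlier work. Assembling a process from a Poisson family of excursions is due to It\^o~\cite{Ito}, and recovering local time by a law of large numbers over excursions is classical; see~\cite{FT}. Donati-Martin and Yor~\cite{DY} found a diffusion on $[0,\infty)$ whose inverse local time is a gamma process. Its It\^o measure is the radial part of our loop measure, and their Theorem~2.2 contains the analog of the factor $(\lambda'/\lambda)^{\bL_T}$. The closest work to ours is that of Chen~\cite{Chen}, who extended this diffusion to the plane and used its excursions to represent $f^\lambda_t$. Our Lemma~\ref{LemShift} is a path-space relative of his formula. Stopping a string of excursions at a Lebesgue-distributed label and appending a path that never returns is the device behind the $\sigma$-finite measures of Najnudel, Roynette, and Yor~\cite{NRY}. Related renewal structures appear in the work of Caravenna, Sun, and Zygouras~\cite{CSZ1} on the Dickman subordinator, and in Nakashima's construction~\cite{Nak} of the three-dimensional model from Brownian bridges.

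Our contribution is the direct verification of~\eqref{Informal} and the short route from it to the theorems of~\cite{CM}. None of the results of the papers just mentioned is used in the proofs. Apart from the expansion of the Bessel function $K_0$ at zero, we need only textbook facts about Brownian motion, Brownian bridges, and Poisson processes.

\section{Model formulation and main results}\label{SecMain}

We define the path measures in Section~\ref{SubModel}. The three parts of the main result are stated in Sections~\ref{SubLocal} \&~\ref{SubInverse}, and two further consequences of the method are in Section~\ref{SubFurther}. Theorem numbers from~\cite{CM} refer to its arXiv version of June 2023.

\subsection{The path measures}\label{SubModel}

Let $X$ be the coordinate process on $\boldsymbol{\Omega}:=C([0,\infty),\R^2)$, let $\theta_t$ be the time shift, and let $\bP_x$ be the Wiener measure started at $x$. Write $g_t(x):=\frac{1}{2\pi t}e^{-|x|^2/2t}$, and let
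\[
\nu(a):=\int_0^\infty\frac{a^v}{\Gamma(v+1)}\,dv
\]
be the Volterra function. For $t,\lambda>0$ put
\begin{align}
k^\lambda_t(y)&:=\int_0^t\lambda\,\nu'(a\lambda)\,g_{t-a}(y)\,da,
&
f^\lambda_t(x,y)&:=g_t(x-y)+2\pi\int_0^t g_r(x)\,k^\lambda_{t-r}(y)\,dr,\label{Kernels}\\
H^\lambda_t(x)&:=2\pi\int_0^t g_r(x)\,\nu\big((t-r)\lambda\big)\,dr,
&
Z^\lambda_t(x)&:=\begin{cases}1+H^\lambda_t(x)& x\ne0,\\ \nu(t\lambda)& x=0,\end{cases}\nonumber
\end{align}
and set $H^\lambda_0:=0$. The transition densities of~\cite{CM} are given for $0\le s<t\le T$ and $x\neq0$ by
\[
d^{T,\lambda}_{s,t}(x,y)=f^\lambda_{t-s}(x,y)\,\frac{1+H^\lambda_{T-t}(y)}{Z^\lambda_{T-s}(x)},
\qquad
d^{T,\lambda}_{s,t}(0,y)=k^\lambda_{t-s}(y)\,\frac{1+H^\lambda_{T-t}(y)}{Z^\lambda_{T-s}(0)}.
\]
Under $\bP^{T,\lambda}_x$ the process $X$ starts at $x$, moves according to these densities until time $T$, and then continues as a Brownian motion. Products of the densities telescope. Thus, for $0=t_0<t_1<\dots<t_n=T$ and $x_0=x$, the vector $(X_{t_1},\dots,X_{t_n})$ has density
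\begin{equation}\label{FDD}
\frac{1}{Z^\lambda_T(x)}\,\prod_{i=1}^n f^\lambda_{t_i-t_{i-1}}(x_{i-1},x_i),
\end{equation}
where the first factor of the product is replaced by $k^\lambda_{t_1}(x_1)$ if $x=0$. This description determines at most one measure on $\boldsymbol\Omega$, and its existence will be part of Proposition~\ref{PropRep}.

Throughout, $\mu$ is a Borel probability measure on $\R^2$ and $\bP^{T,\lambda}_\mu:=\int\bP^{T,\lambda}_x\,\mu(dx)$. We write $\mathscr F^{T,\mu}_t$ for the natural filtration of $X$ augmented by the $\bP^{T,\lambda}_\mu$-null sets, and $\tau:=\inf\{t\geq 0:X_t=0\}$.

\subsection{The local time and the change of coupling}\label{SubLocal}

Consider Borel functions $\phi_\eps$ on $\R^2$, indexed by $\eps\in(0,\frac12)$, such that for some constant $c$
\begin{equation}\label{Phi}
0\le\phi_\eps(y)\le\frac{c\,1_{|y|\le\eps}}{\eps^2\log^2\frac1\eps}
\qquad\text{and}\qquad
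\mathcal E(\eps):=1-\frac2\pi\,\log^2\frac1\eps\int_{\R^2}\phi_\eps(y)\,dy\ \xrightarrow{\ \eps\to0\ }\ 0 .
\end{equation}
The basic example, for which $\mathcal E=0$, gives the normalized occupation time
\[
L^\eps_t:=\frac{1}{2\eps^2\log^2\frac1\eps}\int_0^t1_{|X_r|\le\eps}\,dr .
\]
The next two theorems are proved in Section~\ref{SecLocal}. The first contains~\cite[Thms.\ 2.9 \& 5.12]{CM}, with a rate of convergence added and without radial symmetry of $\phi_\eps$. The second is~\cite[Thm.\ 2.10]{CM}.

\begin{theorem}\label{ThmLocal}
There is a continuous nondecreasing process $\{\bL_t\}_{t\ge0}$ on $\boldsymbol\Omega$ with the following properties for all $T,\lambda>0$ and all $\mu$. It is adapted to $\mathscr F^{T,\mu}$, and it is $\bP^{T,\lambda}_\mu$-almost surely constant on $[T,\infty)$. For any $T'\ge T$ and any family satisfying~\eqref{Phi},
\[
\bE^{T,\lambda}_\mu\bigg[\sup_{0\le t\le T'}\Big|\int_0^t\phi_\eps(X_r)\,dr-\bL_t\Big|\bigg]\le C\Big(\log^{-\frac12}\tfrac1\eps+|\mathcal E(\eps)|\Big),
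\]
where $C$ depends only on $T$, $T'$, $\lambda$, and $c$. In particular, $\sup_{t\le T}|L^\eps_t-\bL_t|\to0$ in $L^1(\bP^{T,\lambda}_\mu)$.
\end{theorem}

\begin{theorem}\label{ThmRN}
For all $T,\lambda,\lambda'>0$ and all $\mu$, the measures $\bP^{T,\lambda'}_\mu$ and $\bP^{T,\lambda}_\mu$ are equivalent, and
\[
\frac{d\bP^{T,\lambda'}_\mu}{d\bP^{T,\lambda}_\mu}=\frac{Z^\lambda_T(X_0)}{Z^{\lambda'}_T(X_0)}\,\Big(\frac{\lambda'}{\lambda}\Big)^{\bL_T}.
\]
\end{theorem}

\subsection{The inverse of the local time}\label{SubInverse}

For $s\ge0$ let $\eta_s:=\inf\{t\in[0,T]:\bL_t>s\}$, with $\inf\emptyset:=T$. The process $\eta$ is right-continuous, and $\{\eta_s<t\}=\{\bL_t>s\}$ for $t\le T$. Hence $\eta$ is adapted to the filtration
\[
F_s:=\big\{E\,:\,E\cap\{\eta_s<t\}\in\mathscr F^{T,\mu}_t\text{ for all }t\big\}.
\]
This is the filtration $\mathscr F^{T,\mu}_{\eta_s}$ of~\cite{CM}, since $\mathscr F^{T,\mu}$ is right-continuous, a fact that we will not need. For $a\in[0,T)$ and $h>0$ define the following measures on $[0,T]$:
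\begin{align*}
\mathscr T_h(a,db)&:=\frac{1}{\nu((T-a)\lambda)}\bigg(\frac{\lambda^h(b-a)^{h-1}}{\Gamma(h)}\,\nu\big((T-b)\lambda\big)\,1_{(a,T)}(b)\,db+\int_0^h\frac{((T-a)\lambda)^v}{\Gamma(v+1)}\,dv\ \delta_T(db)\bigg),\\
\mathscr J(a,db)&:=\frac{1}{\nu((T-a)\lambda)}\bigg(\frac{\nu((T-b)\lambda)}{b-a}\,1_{(a,T)}(b)\,db+\delta_T(db)\bigg).
\end{align*}
Also put $\mathscr T_h(T,\cdot):=\delta_T$ and $\mathscr J(T,\cdot):=0$. The theorem below, proved in Section~\ref{SecInverse}, contains~\cite[Thm.\ 2.18]{CM}, where~\eqref{Generator} is the defining property of a \emph{Volterra jump process}.

\begin{theorem}\label{ThmInverse}
Under $\bP^{T,\lambda}_\mu$, the process $\eta$ starts at $\tau\wedge T$ and is Markov with respect to $\{F_s\}_{s\ge0}$, with transition kernels $\mathscr T_h$. For every $\varphi\in C^1([0,T])$ and $s\ge0$, almost surely
\begin{equation}\label{Generator}
\lim_{h\searrow0}\frac{\bE^{T,\lambda}_\mu[\varphi(\eta_{s+h})\,|\,F_s]-\varphi(\eta_s)}{h}=\int_{[0,T]}\big(\varphi(b)-\varphi(\eta_s)\big)\,\mathscr J(\eta_s,db).
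\end{equation}
\end{theorem}

\subsection{Downcrossings and the zero set}\label{SubFurther}

Let $N^\eps_t$ and $\widetilde N^\eps_t$ be the numbers of downcrossings of $[0,\eps]$ and of $[\eps,2\eps]$, respectively, that $|X|$ completes by time $t$. These differ by at most one from the counts in~\cite{CM}. For $\beta>0$ let $\mathcal H_\beta$ be the Hausdorff measure with gauge $d_\beta(a):=(1+\log^+\frac1a)^{-\beta}$. The \emph{log-Hausdorff exponent} of a set $S\subset\R$ is $\inf\{\beta:\mathcal H_\beta(S)=0\}$. Section~\ref{SecFurther} proves the following statements, which are~\cite[Thms.\ 2.14, 2.16, \& 2.25]{CM}.

\begin{theorem}\label{ThmFurther}
The following hold under $\bP^{T,\lambda}_\mu$.
\begin{enumerate}[(i)]
\item As $\eps\searrow0$, both $\frac{1}{2\log(1/\eps)}N^\eps_t$ and $\frac{\log2}{2\log^2(1/\eps)}\widetilde N^\eps_t$ converge to $\bL_t$, in the sense that the supremum of the difference over $t\in[0,T]$ tends to zero in $L^1$.
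\item Almost surely on $\{\tau<\infty\}$, the set $\{t:X_t=0\}$ has log-Hausdorff exponent one.
\end{enumerate}
\end{theorem}

\subsection{Outline of the remaining sections}

\begin{itemize}
\item Section~\ref{SecLoops} makes~\eqref{Informal} precise and identifies the law of the resulting path.
\item Section~\ref{SecLocal} derives Theorems~\ref{ThmLocal} \&~\ref{ThmRN} from two moments of the loop measure.
\item Section~\ref{SecInverse} proves Theorem~\ref{ThmInverse}, which completes the proof of the main result.
\item Section~\ref{SecFurther} proves Theorem~\ref{ThmFurther} and is not needed for the earlier sections.
\end{itemize}
We abbreviate $\alpha:=\log\frac1\eps$. The relation $\preceq$ means an inequality up to a constant factor that may depend on $T$, $T'$, $\lambda$, and $c$, but not on $x$, $\mu$, or $\eps$. Test functionals $\Phi,\Psi$ are nonnegative and measurable.

\section{Building the path measure from Brownian loops}\label{SecLoops}

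We first introduce the pieces in~\eqref{Informal} and their weight. We then compute how the weighted law changes under a time shift, which gives its finite-dimensional distributions.

\subsection{Bridges and a Poisson string of loops}

A \emph{piece} is a continuous map $w:[0,\zeta]\to\R^2$, whose duration is $\zeta=\zeta(w)\in[0,\infty)$. The concatenation $w\oplus w'$ follows $w$ and then follows $w'$, translated to begin where $w$ ends. Let $\mathbf B^r_x$ be the law of the Brownian bridge of duration $r$ from $x$ to $0$, and define
\[
\bb_x:=2\pi\int_0^\infty g_r(x)\,\mathbf B^r_x\,dr,
\qquad
\nn:=e^{-\zeta}\,\bb_0=\int_0^\infty\frac{e^{-r}}{r}\,\mathbf B^r_0\,dr .
\]
Up to a time $t<r$, the law $\mathbf B^r_x$ has density $g_{r-t}(X_t)/g_r(x)$ with respect to $\bP_x$. In particular, a bridge avoids the origin strictly between its initial and final times. Given its past at time $t$, it continues as a bridge of duration $r-t$. Integrating over $r$ gives
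\begin{equation}\label{BridgeMarkov}
\bb_x\Big[1_{\zeta>t}\,\Psi\big(w|_{[0,t]}\big)\,\Phi(\theta_tw)\Big]=\bE_x\Big[\Psi\big(X|_{[0,t]}\big)\,\bb_{X_t}[\Phi]\Big].
\end{equation}

Under a probability measure $\PP$, let $\Pi=\{(u,w_u)\}$ be a Poisson process with intensity $du\,\nn(dw)$, where $u>0$, and let $B$ be an independent Brownian motion started at $0$. We will use the Mecke formula~\cite[Thm.\ 4.1]{LP}, which states that
\[
\EE\Big[\sum_{z\in\Pi}\Phi(z,\Pi)\Big]=\int_0^\infty\!\!\int\EE\Big[\Phi\big((u,w),\Pi\cup\{(u,w)\}\big)\Big]\,\nn(dw)\,du .
\]
The total duration $\sigma_v:=\sum_{u\le v}\zeta(w_u)$ is a driftless subordinator with L\'evy measure $r^{-1}e^{-r}dr$, that is, a gamma process. It is strictly increasing, and $\sigma_v$ has density $a^{v-1}e^{-a}/\Gamma(v)$. The Volterra function enters through the resulting identities
\begin{equation}\label{Gamma}
\lambda^v\,\EE\big[e^{\sigma_v};\,\sigma_v<t\big]=\frac{(t\lambda)^v}{\Gamma(v+1)},
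\qquad
\int_0^\infty\lambda^v\,\EE\big[e^{\sigma_v};\,\sigma_v\in da\big]\,dv=\lambda\,\nu'(a\lambda)\,da .
\end{equation}

Let $Y_v$ be the path of duration $\sigma_v$ that traces $w_u$ during $[\sigma_{u-},\sigma_u]$ for each $u\le v$, and equals zero at the remaining times, which form a Lebesgue-null set. Brownian scaling gives $\nn[\max|w|^2]<\infty$, so only finitely many of these loops leave any given disc around the origin. Hence $Y_v$ is a uniform limit of continuous paths, and so it is a piece.

Each fixed time $t>0$ almost surely belongs to one of the intervals $[\sigma_{u-},\sigma_u)$. Indeed, by the Mecke formula and~\eqref{Gamma}, the probability of this event is
\[
\int_0^te^{-a}\,\nu'(a)\int_{t-a}^\infty\frac{e^{-r}}{r}\,dr\,da .
\]
This equals one for almost every $t$ by Fubini's theorem. It is also continuous in $t>0$, being the convolution of two functions that are continuous on $(0,\infty)$ and integrable at zero.

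\subsection{The weighted concatenation}

Let $o_x$ be the piece of duration zero located at $x$. We sample an initial piece $w_0$ and a cutoff $V$ from the $\sigma$-finite measure
\[
\rho_x:=\delta_{(o_x,0)}+\bb_x\otimes dv\quad\text{if }x\ne0,
\qquad\qquad
\rho_0:=\delta_{o_0}\otimes dv,
\]
where $dv$ is Lebesgue measure on $(0,\infty)$. With $\zeta_0:=\zeta(w_0)$, define a path and a measure by
\begin{equation}\label{Weight}
\bX:=w_0\oplus Y_V\oplus B,
\qquad\qquad
\PP^{T,\lambda}_x:=\frac{\lambda^V\,e^{\sigma_V}\,1_{\zeta_0+\sigma_V<T}}{Z^\lambda_T(x)}\ \rho_x\otimes\PP .
\end{equation}
The event $\{V=0\}$ corresponds to the atom of $\rho_x$. On this event, $\bX=x+B$ never visits the origin. On $\{V>0\}$, the first and last visits occur at the times $\zeta_0$ and $\zeta_0+\sigma_V$.

\begin{proposition}\label{PropRep}
For all $T,\lambda>0$ and $x\in\R^2$, the measure $\PP^{T,\lambda}_x$ has mass one, and the law of $\bX$ under it is $\bP^{T,\lambda}_x$.
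\end{proposition}

For the proof we fix $\lambda$ and introduce the following unnormalized laws on $\boldsymbol\Omega$:
\begin{align*}
\bU^T[\Phi]&:=\int_0^\infty\lambda^v\,\EE\big[e^{\sigma_v}\,1_{\sigma_v<T}\,\Phi(Y_v\oplus B)\big]\,dv,\\
\bW^T_x[\Phi]&:=\bE_x[\Phi]+\int\bU^{T-\zeta(w)}\big[\Phi(w\oplus\cdot)\big]\,\bb_x(dw).
\end{align*}
Note that $\bU^T=0$ when $T\le0$, and thus $\bW^0_x=\bP_x$.

\begin{lemma}\label{LemShift}
For $0<t\le T$ and $x\ne0$,
\[
\bU^T[\Phi\circ\theta_t]=\int_{\R^2}k^\lambda_t(y)\,\bW^{T-t}_y[\Phi]\,dy,
\qquad
\bW^T_x[\Phi\circ\theta_t]=\int_{\R^2}f^\lambda_t(x,y)\,\bW^{T-t}_y[\Phi]\,dy .
\]
\end{lemma}

\begin{proof}
We split according to the piece that is being traced at time $t$. If it is the first piece, then the Markov property of Brownian motion and~\eqref{BridgeMarkov} apply. For every $x\in\R^2$, including $x=0$, they give
\begin{equation}\label{FirstPiece}
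\bE_x[\Phi\circ\theta_t]+\int_{\zeta>t}\bU^{T-\zeta(w)}\big[\Phi(\theta_tw\oplus\cdot)\big]\,\bb_x(dw)=\int_{\R^2}g_t(x-y)\,\bW^{T-t}_y[\Phi]\,dy .
\end{equation}

Now consider $\bU^T[\Phi\circ\theta_t]$. By~\eqref{Gamma}, the event $\{\sigma_v\le t\}$ contributes
\begin{equation}\label{Free}
\int_0^t\lambda\,\nu'(a\lambda)\,\bE_0[\Phi\circ\theta_{t-a}]\,da .
\end{equation}
On $\{\sigma_v>t\}$ there is almost surely exactly one label $u\le v$ with $\sigma_{u-}\le t<\sigma_u$. We sum over this label, apply the Mecke formula, and put $u'=v-u$. The loops after $u$ form an independent copy $(Y',\sigma')$ of $(Y,\sigma)$, so this event contributes
\[
\int_0^\infty\!\!\int_0^\infty\!\!\int\lambda^{u+u'}\,\EE\Big[e^{\sigma_u+\zeta(w)+\sigma'_{u'}}\,1_{\sigma_u\le t<\sigma_u+\zeta(w)}\,1_{\sigma_u+\zeta(w)+\sigma'_{u'}<T}\ \Phi\big(\theta_{t-\sigma_u}w\oplus Y'_{u'}\oplus B\big)\Big]\,\nn(dw)\,du'\,du .
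\]
The factor $e^{\zeta(w)}$ turns $\nn$ into $\bb_0$, the integral over $u'$ reproduces $\bU$, and the integral over $u$ is evaluated by~\eqref{Gamma}. The result is
\begin{equation}\label{Loop}
\int_0^t\lambda\,\nu'(a\lambda)\int_{\zeta>t-a}\bU^{T-a-\zeta(w)}\big[\Phi(\theta_{t-a}w\oplus\cdot)\big]\,\bb_0(dw)\,da .
\end{equation}
Adding~\eqref{Free} to~\eqref{Loop}, and applying~\eqref{FirstPiece} with $(0,t-a,T-a)$ in place of $(x,t,T)$, proves the first identity.

The part of $\bW^T_x[\Phi\circ\theta_t]$ not included in~\eqref{FirstPiece} comes from bridges of duration $r\le t$. It equals
\[
2\pi\int_0^tg_r(x)\,\bU^{T-r}[\Phi\circ\theta_{t-r}]\,dr .
\]
The second identity therefore follows from the first and the definition~\eqref{Kernels} of $f^\lambda_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropRep}]
By construction, the image of $Z^\lambda_T(x)\,\PP^{T,\lambda}_x$ under $\bX$ is $\bW^T_x$ when $x\ne0$, and it is $\bU^T$ when $x=0$. By~\eqref{Gamma} these have masses $1+H^\lambda_T(x)$ and $\nu(T\lambda)$, so $\PP^{T,\lambda}_x$ is a probability measure.

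Let $0=t_0<\dots<t_n=T$, and let $\varphi_1,\dots,\varphi_n\geq 0$ be Borel functions. Every path under $\bW^s_y$ starts at $y$, and $\bW^0_y=\bP_y$. Hence $n$ applications of Lemma~\ref{LemShift} give, for $x_0=x\ne0$,
\[
\bW^T_x\Big[\prod_{i=1}^n\varphi_i(X_{t_i})\ \Phi\circ\theta_T\Big]=\int_{(\R^2)^n}\prod_{i=1}^nf^\lambda_{t_i-t_{i-1}}(x_{i-1},x_i)\,\varphi_i(x_i)\ \bE_{x_n}[\Phi]\,dx_1\cdots dx_n .
\]
The same formula holds for $\bU^T$ with $k^\lambda_{t_1}(x_1)$ as the first kernel. After normalization, this is~\eqref{FDD} followed by a Brownian motion.
\end{proof}

\section{The local time as the label of the current loop}\label{SecLocal}

Our candidate for the local time of $\bX$ is
\[
\Lambda_t:=V\wedge\inf\{u>0:\zeta_0+\sigma_u>t\}.
\]
This process is nondecreasing, and it is continuous because $\sigma$ is strictly increasing. Since $\zeta_0+\sigma_V<T$ almost surely under $\PP^{T,\lambda}_x$, we have $\Lambda_t=V$ for all $t\ge T$. What must be shown is that $\Lambda$ is the limit of the occupation times.

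\subsection{A law of large numbers for the loops}

We will use the function
\begin{equation}\label{Green}
G(x):=\bb_x\big[e^{-\zeta}\big]=2\pi\int_0^\infty e^{-r}g_r(x)\,dr=2K_0\big(\sqrt2\,|x|\big).
\end{equation}
The expansion of $K_0$ at zero~\cite[Eq.\ 9.6.13]{AS} gives, for a constant $c_0$,
\begin{equation}\label{GreenAsy}
G(x)=2\log\frac1{|x|}+c_0+O(|x|),\qquad0<|x|\le1 .
\end{equation}
Splitting the integral in~\eqref{Green} at $T/2$, and using that $\nu$ is increasing, we also have
\begin{equation}\label{GZ}
G(x)\le\frac{H^\lambda_T(x)}{\nu(T\lambda/2)}+\int_{T/2}^\infty\frac{e^{-r}}{r}\,dr\preceq Z^\lambda_T(x),\qquad x\ne0 .
\end{equation}

Call a functional $A\ge0$ of pieces \emph{additive} if it cannot decrease when a piece is prolonged, and if its value on any initial segment of $\bX$ is the sum of its values on the whole and partial pieces in that segment. The functional $A(w)=\int_0^\zeta\phi_\eps(w(t))\,dt$ is additive because the pieces cover almost every time.

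\begin{lemma}\label{LemLLN}
Let $A$ be additive, and suppose that $m_1:=\nn[A]$ and $m_2:=\nn[A^2]$ are finite. Then for $T'\ge T$,
\[
\EE^{T,\lambda}_x\Big[\sup_{t\le T'}\big|A\big(\bX|_{[0,t]}\big)-\Lambda_t\big|\Big]\preceq|m_1-1|+\sqrt{m_2}+\EE^{T,\lambda}_x\big[A(w_0)\big]+\sup_{y\in\R^2}\bE_y\big[A\big(X|_{[0,T']}\big)\big].
\]
\end{lemma}

\begin{proof}
Put $S_v:=\sum_{u\le v}A(w_u)$ and $M_v:=\sup_{u\le v}|S_u-u|$. Let $B'$ be the first $T'$ time units of the final Brownian part of $\bX$. For $t\le T'$ and $u=\Lambda_t$, additivity gives
\[
S_{u-}\le A\big(\bX|_{[0,t]}\big)\le A(w_0)+S_u+A(B'),
\]
where $S_{0-}:=0$. The supremum in the lemma is therefore at most $M_V+A(w_0)+A(B')$. The weight in~\eqref{Weight} does not involve $B$, so the expectation of $A(B')$ is at most the last term in the claimed bound.

It remains to treat $M_V$. Under $\PP$, the compensated sum $S_v-m_1v$ is a martingale with variance $m_2v$. Doob's inequality gives
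\[
\EE[M_v^2]^{\frac12}\le v\,|m_1-1|+2\sqrt{v\,m_2}.
\]
Next, observe that $M_0=0$ and $e^{\sigma_v}1_{\zeta_0+\sigma_v<T}\le e^{T-\zeta_0}1_{\sigma_v<T}$. When $x\neq0$, integrating $e^{-\zeta_0}$ against $\bb_x$ produces $G(x)$, which is absorbed by $Z^\lambda_T(x)$ through~\eqref{GZ}. When $x=0$ there is no such integral. In both cases,
\[
\EE^{T,\lambda}_x[M_V]\preceq\int_0^\infty\lambda^v\,\EE\big[M_v\,1_{\sigma_v<T}\big]\,dv\le\int_0^\infty\lambda^v\Big(\frac{T^v}{\Gamma(v+1)}\Big)^{\frac12}\,\EE[M_v^2]^{\frac12}\,dv\preceq|m_1-1|+\sqrt{m_2},
\]
where we used the Cauchy-Schwarz inequality and $\PP[\sigma_v<T]\le T^v/\Gamma(v+1)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{ThmLocal} and~\ref{ThmRN}}

\begin{proof}[Proof of Theorem~\ref{ThmLocal}]
We apply Lemma~\ref{LemLLN} to $A(w)=\int_0^\zeta\phi_\eps(w(t))\,dt$.

\smallskip\noindent\emph{The loops.} One and two applications of~\eqref{BridgeMarkov}, respectively, give
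\[
m_1=\frac1{2\pi}\int_{\R^2}\phi_\eps(y)\,G(y)^2\,dy,
\qquad
m_2=\frac{2}{(2\pi)^2}\int_{\R^2}\int_{\R^2}G(y)\,\phi_\eps(y)\,G(y-z)\,\phi_\eps(z)\,G(z)\,dz\,dy .
\]
For $|y|\le\eps$, \eqref{GreenAsy} reads $G(y)=2\alpha+O\big(1+\log\frac{\eps}{|y|}\big)$, and the square of the error term has a bounded average over this disc. Together with~\eqref{Phi}, this gives
\[
m_1=1-\mathcal E(\eps)+O(\alpha^{-1})\qquad\text{and}\qquad\int_{\R^2}\phi_\eps\,G\preceq\alpha^{-1}.
\]
For $|y|\le\eps$, the Cauchy-Schwarz inequality bounds the integral over $z$ in $m_2$ by $\|\phi_\eps\|_\infty\int_{|z|\le2\eps}G^2\preceq1$. Thus $m_2\preceq\alpha^{-1}$.

\smallskip\noindent\emph{The two end pieces.} The weight in~\eqref{Weight} depends on $w_0$ only through $\zeta_0$. Hence, given $\zeta_0=r\in(0,T)$, the piece $w_0$ has law $\mathbf B^r_x$. Its position at time $t$ has a density bounded by $\frac1{2\pi t}+\frac1{2\pi(r-t)}$, while that of a Brownian motion has a density bounded by $\frac1{2\pi t}$. For any starting point, the expected time that either path spends in $\{|y|\le\eps\}$ before time $T'$ is therefore at most
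\[
2\int_0^{T'}\min\Big(1,\frac{\eps^2}{2t}\Big)\,dt\preceq\eps^2\alpha .
\]
Multiplying by $\|\phi_\eps\|_\infty$ shows that the last two terms in Lemma~\ref{LemLLN} are $\preceq\alpha^{-1}$. We have proved that
\begin{equation}\label{Rate}
\EE^{T,\lambda}_x\bigg[\sup_{t\le T'}\Big|\int_0^t\phi_\eps(\bX_r)\,dr-\Lambda_t\Big|\bigg]\preceq\alpha^{-\frac12}+|\mathcal E(\eps)| .
\end{equation}

\smallskip\noindent\emph{Passing to path space.} Let $\eps_j:=e^{-j^4}$. Define $\bL:=\lim_jL^{\eps_j}$ on the Borel set of paths for which this sequence converges locally uniformly, and set $\bL:=0$ elsewhere. The bounds~\eqref{Rate} are summable along $\eps_j$, so
\begin{equation}\label{LisLambda}
\bL(\bX)=\Lambda\qquad\text{almost surely under every }\PP^{T,\lambda}_x ,
\end{equation}
and the exceptional set of paths is null for every $\bP^{T,\lambda}_\mu$. In particular, $\bL$ is adapted to the augmented filtration and is almost surely constant after time $T$. The stated estimate follows from~\eqref{Rate} and Proposition~\ref{PropRep} by integrating against $\mu(dx)$.
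\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmRN}]
It is immediate from~\eqref{Weight} that
\[
\PP^{T,\lambda'}_x=\frac{Z^\lambda_T(x)}{Z^{\lambda'}_T(x)}\,\Big(\frac{\lambda'}{\lambda}\Big)^V\,\PP^{T,\lambda}_x .
\]
Here $x=\bX_0$, and $V=\bL_T(\bX)$ by~\eqref{LisLambda}, so the density is a positive function of the path. Now take images under $\bX$ and integrate against $\mu(dx)$.
\end{proof}

\begin{remark}
The hitting formulas in~\cite[Thm.\ 2.4 \& Prop.\ 2.12]{CM} can also be read from~\eqref{Weight}. For $x\ne0$, the event $\{\tau=\infty\}=\{V=0\}$ has probability $1/Z^\lambda_T(x)$, and the path conditioned on it is a Brownian motion. On the complementary event, $(\tau,\bL_T)=(\zeta_0,V)$ has density
\[
\frac{2\pi g_t(x)}{Z^\lambda_T(x)}\,\frac{((T-t)\lambda)^v}{\Gamma(v+1)},\qquad0<t<T,\quad v>0 .
\]
\end{remark}

\section{The Volterra jump process}\label{SecInverse}

We work under $\PP^{T,\lambda}_\mu:=\int\PP^{T,\lambda}_x\mu(dx)$ and regard $\eta$, $\tau$, and the events of $F_s$ as functions of $\bX$. Inverting~\eqref{LisLambda} gives
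\begin{equation}\label{Eta}
\eta_s=\begin{cases}\zeta_0+\sigma_s& s<V,\\ T& s\ge V.\end{cases}
\end{equation}
Theorem~\ref{ThmInverse} thus reduces to the independence of the increments of $\sigma$.

\begin{proof}[Proof of Theorem~\ref{ThmInverse}]
If $V>0$ then $\tau=\zeta_0<T$, and if $V=0$ then $\tau=\infty$. In both cases $\eta_0=\tau\wedge T$.

\smallskip\noindent\emph{The transition kernels.} Let $\varphi\in C([0,T])$ and $h>0$. On $\{V>s\}$ write $V=s+v$, $a=\zeta_0+\sigma_s$, and $\sigma'_v=\sigma_{s+v}-\sigma_s$. The numerator of the weight in~\eqref{Weight} factors as
\[
\lambda^se^{\sigma_s}\cdot\lambda^ve^{\sigma'_v}\,1_{\sigma'_v<T-a}.
\]
Under $\rho_x\otimes\PP$ restricted to $\{V>s\}$, the variables $(w_0,Y_s)$, $v$, and $\sigma'$ have a product law, in which $v$ is Lebesgue distributed and $\sigma'$ is a gamma process. By~\eqref{Gamma}, integrating the second factor over $(v,\sigma')$ gives $\nu((T-a)\lambda)$ for $a<T$. If we first multiply it by $\varphi(\eta_{s+h})$, then by~\eqref{Eta} we get
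\[
\varphi(T)\int_0^h\frac{((T-a)\lambda)^v}{\Gamma(v+1)}\,dv+\int_a^T\varphi(b)\,\frac{\lambda^h(b-a)^{h-1}}{\Gamma(h)}\,\nu\big((T-b)\lambda\big)\,db .
\]
The two terms correspond to $v\le h$ and $v>h$, and in the second we conditioned on $b=a+\sigma'_h$. The ratio of this expression to $\nu((T-a)\lambda)$ is $\mathscr T_h\varphi(a)$. Hence $\mathscr T_h(a,\cdot)$ is a probability measure, and for every bounded function $\Psi$ of $(w_0,Y_s)$,
\begin{equation}\label{Markov}
\EE^{T,\lambda}_\mu\big[\Psi\,1_{V>s}\,\varphi(\eta_{s+h})\big]=\EE^{T,\lambda}_\mu\big[\Psi\,1_{V>s}\,\mathscr T_h\varphi(\eta_s)\big].
\end{equation}

\smallskip\noindent\emph{The filtration.} Let $E\in F_s$ and $s'>s$. On $\{V>s'\}$ we have $\eta_s<\eta_{s'}=\zeta_0+\sigma_{s'}$. On this event, $E$ is therefore the union over rational $q$ of the sets
\[
\big(E\cap\{\eta_s<q\}\big)\cap\{q<\zeta_0+\sigma_{s'}\}.
\]
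Up to a null set, $E\cap\{\eta_s<q\}$ is determined by $\bX|_{[0,q]}$, which here is an initial segment of $w_0\oplus Y_{s'}$. So $1_E$ agrees almost surely on $\{V>s'\}$ with a function of $(w_0,Y_{s'})$, and~\eqref{Markov} holds at $s'$ with $\Psi=1_E$.

Now let $s'\searrow s$. The process $\eta$ is right-continuous, $\eta_s<T$ on $\{V>s\}$, and $\mathscr T_h\varphi$ is continuous on $[0,T)$. Bounded convergence thus gives~\eqref{Markov} at $s$ with $\Psi=1_E$. On $\{V\le s\}$ we simply have $\eta_s=\eta_{s+h}=T$. It follows that
\[
\bE^{T,\lambda}_\mu\big[\varphi(\eta_{s+h})\,\big|\,F_s\big]=\mathscr T_h\varphi(\eta_s).
\]

\smallskip\noindent\emph{The jump rates.} For $\varphi\in C^1([0,T])$ and $a<T$, the quotient $h^{-1}(\mathscr T_h\varphi(a)-\varphi(a))$ equals
\[
\int_a^T\frac{\varphi(b)-\varphi(a)}{b-a}\,\frac{((b-a)\lambda)^h}{\Gamma(h+1)}\,\frac{\nu((T-b)\lambda)}{\nu((T-a)\lambda)}\,db+\frac{\varphi(T)-\varphi(a)}{\nu((T-a)\lambda)}\cdot\frac1h\int_0^h\frac{((T-a)\lambda)^v}{\Gamma(v+1)}\,dv .
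\]
By bounded convergence, this tends to $\int(\varphi(b)-\varphi(a))\,\mathscr J(a,db)$ as $h\searrow0$. Both the quotient and this limit vanish when $a=T$, and so~\eqref{Generator} holds.
\end{proof}

\section{Downcrossings and the size of the zero set}\label{SecFurther}

The first part of Theorem~\ref{ThmFurther} is another application of Lemma~\ref{LemLLN}. The second is a statement about the range of the gamma process.

\subsection{Proof of (i) of Theorem~\ref{ThmFurther}}

\begin{proof}
The pieces of $\bX$ are joined at the origin, so each downcrossing is completed within the piece where it starts. Both counts are therefore additive, and we only need to bound the terms in Lemma~\ref{LemLLN} for small $\eps$. Optional stopping of the bridge density, followed by integration over the duration, gives for any stopping time $S$
\begin{equation}\label{Stopped}
\bb_x\big[e^{-\zeta};\,S<\zeta\big]=\bE_x\big[e^{-S}G(X_S)\big].
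\end{equation}
We write $G(a)$ for the value of $G$ on the circle of radius $a$. The exit time $S$ of Brownian motion from a disc of radius $O(\eps)$ has mean $O(\eps^2)$, and hence $\bE[e^{-S}]=1-O(\eps^2)$.

\smallskip\noindent\emph{The interval $[0,\eps]$.} Let $A$ be the number of downcrossings divided by $2\alpha$. The two end pieces contain at most one downcrossing in total. A loop contains one if it reaches the circle of radius $\eps$, and none otherwise. By~\eqref{Stopped} and~\eqref{GreenAsy},
\[
\nn\big[\max|w|\ge\eps\big]=\big(1-O(\eps^2)\big)\,G(\eps)=2\alpha+O(1).
\]
Thus $m_1=1+O(\alpha^{-1})$ and $m_2=m_1/(2\alpha)$, which proves the first convergence.

\smallskip\noindent\emph{The interval $[\eps,2\eps]$.} Let $D$ be the number of downcrossings, and put $A:=\frac{\log2}{2\alpha^2}D$. Let $S_1$ be the hitting time of the circle of radius $2\eps$. Let $S_{j+1}$ be the first return to that circle after $S_j$ that follows a visit to the circle of radius $\eps$. Applying~\eqref{Stopped} to the hitting time $S$ of the smaller circle shows that $\bE_y[e^{-S}]=G(2\eps)/G(\eps)$ when $|y|=2\eps$. The strong Markov property of Brownian motion then gives $\bE_x[e^{-S_j}]=p^{j-1}\bE_x[e^{-S_1}]$, where
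\[
p=\frac{G(2\eps)}{G(\eps)}\big(1-O(\eps^2)\big)=1-\frac{\log2}{\alpha}+O(\alpha^{-2}).
\]
For a piece that ends at the origin, $D\ge j$ if and only if $S_j<\zeta$. So~\eqref{Stopped} yields
\[
\bb_x\big[e^{-\zeta};\,D\ge j\big]=p^{j-1}\,\bb_x\big[e^{-\zeta};\,D\ge1\big],
\qquad
\nn[D\ge1]=2\alpha+O(1).
\]
Summing over $j$ with $x=0$ gives $\nn[D]=\frac{2\alpha^2}{\log2}\big(1+O(\alpha^{-1})\big)$ and $\nn[D^2]\le2\,\nn[D]/(1-p)\preceq\alpha^3$. Hence $m_1=1+O(\alpha^{-1})$ and $m_2\preceq\alpha^{-1}$.

For the end pieces, we use~\eqref{Weight} and~\eqref{GZ} to get, for $x\ne0$ and any $y$,
\[
\EE^{T,\lambda}_x[D(w_0)]\le\frac{e^T\nu(T\lambda)}{Z^\lambda_T(x)}\,\frac{G(x)}{1-p}\preceq\alpha,
\qquad
\bE_y\big[D\big(X|_{[0,T]}\big)\big]\le\sum_{j\ge1}\bP_y[S_j\le T]\le\frac{e^T}{1-p}\preceq\alpha .
\]
Both end pieces thus contribute $O(\alpha^{-1})$ in Lemma~\ref{LemLLN}.
\end{proof}

\subsection{Proof of (ii) of Theorem~\ref{ThmFurther}}

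The exact Hausdorff measure function for the range of a subordinator was found by Fristedt and Pruitt~\cite{FP}. For the exponent alone, the usual covering and energy arguments suffice.

\begin{proof}
Let $R_v$ be the closure of $\{\sigma_u:u\le v\}$. On $\{V>0\}$, the zero set of $\bX$ is $\zeta_0+R_V$. Since $\PP^{T,\lambda}_x$ is absolutely continuous with respect to $\rho_x\otimes\PP$, it is enough to show that $R_v$ has exponent one $\PP$-almost surely for each fixed $v>0$.

For the upper bound, remove from $[0,\sigma_v]$ the gaps $(\sigma_{u-},\sigma_u)$ that are longer than $\delta^2$. Their number $N$ has mean $O(\log\frac1\delta)$. What remains consists of $N+1$ intervals, whose total length $\ell$ has mean at most $v\delta^2$. So $R_v$ can be covered by $N+1+\ell/\delta$ or fewer intervals of length $\delta$. Letting $\delta\searrow0$ and applying Fatou's lemma gives $\mathcal H_1(R_v)<\infty$ almost surely, and thus $\mathcal H_\beta(R_v)=0$ for $\beta>1$.

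For the lower bound, let $\beta<1$, and let $\vartheta$ be the image under $\sigma$ of Lebesgue measure on $[0,v]$. The gamma density gives $\EE[\log^+\frac1{\sigma_u}]\le\frac{1}{u\Gamma(u+1)}\le\frac2u$. By Jensen's inequality, the energy $I:=\iint d_\beta(|t-t'|)^{-1}\vartheta(dt)\vartheta(dt')$ satisfies
\[
\EE[I]\le2v\int_0^v\Big(1+\frac2u\Big)^\beta du<\infty .
\]
For any cover of $R_v$ by disjoint Borel sets $U_n$, the Cauchy-Schwarz inequality gives
\[
v^2=\Big(\sum_n\vartheta(U_n)\Big)^2\le I\,\sum_nd_\beta(\operatorname{diam}U_n).
\]
Therefore $\mathcal H_\beta(R_v)>0$ almost surely.
\end{proof}

\end{document}
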